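\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\PM}{\mathrm{PM}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

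\title{Classification properties for homogeneous hypertournaments of every arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miguel-G\'omez proved that the homogeneous $\mathbf{H}_4$-free $3$-hypertournament is $\SOP_3$, $\TP_2$ and $\NSOP_4$. We classify all the homogeneous $n$-hypertournaments, $n\geq 3$, obtained by forbidding pair-cancelling structures, answering a question of Sullivan. Each is $\NSOP_4$, and an explicit condition on the forbidden structures decides whether it is supersimple or has both $\SOP_3$ and $\TP_2$. We also prove Miguel-G\'omez's conjecture that the $\mathbf{H}_4$-free $3$-hypertournament has no stationary independence relation over models, and we extend it to the whole family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Much of what is known about $\NSOP_4$ theories comes from structures with a canonical way of amalgamating. Conant \cite{Con17}, building on work of Patel, showed that free amalgamation theories are $\NSOP_4$, and that the modular ones are either simple or both $\SOP_3$ and $\TP_2$. Mutchnik \cite{Mut22} carried these ideas over to a wider class of theories with a stationary independence relation.

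Hypertournaments test how far this picture extends. In an \textit{$n$-hypertournament}, every $n$-element set has one of its two orientations, so an amalgam can never leave a set unrelated. Miguel-G\'omez \cite[Theorem 1.1]{MG24} showed that the homogeneous $\mathbf{H}_4$-free $3$-hypertournament of \cite{CHKN21} is nevertheless $\NSOP_4$, and that it is $\SOP_3$ and $\TP_2$. He conjectured that its theory has no independence relation over models with monotonicity, full existence and stationarity.

Sullivan \cite{Sul26} has since placed this structure in a large family. He isolated a property of $\mathbf{H}_4$, being \textit{pair-cancelling}, such that omitting any family $\F$ of pair-cancelling $n$-hypertournaments gives an amalgamation class. We write $T_\F$ for the theory of its limit. There are $2^{\aleph_0}$ such theories for each $n\geq3$, and Sullivan left open where they lie among the model-theoretic dividing lines \cite[\S1.1.2]{Sul26}. Kone\v{c}n\'y \cite{Kon26} found Ramsey expansions for all of them. He also conjectured that, in arity at least three, the only other countably infinite homogeneous hypertournaments are the circular order and the \textit{even} hypertournaments, of which there is one in each odd arity.

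Our first theorem answers Sullivan's question. Call a triple $\{a,b,c\}$ in an $n$-hypertournament \textit{linear} if the other points can be ordered so that $(a,b,c,\bar u)$ has the same orientation for all increasing $(n-3)$-tuples $\bar u$. The properties $\PM^{(k)}$, due to Bailetti \cite{Bai24}, say that a single formula realises every finite $k$-uniform hypergraph as a pattern of consistency.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $\F$ be a family of pair-cancelling $n$-hypertournaments, none of which embeds in another. Then $T_\F$ is $\NSOP_4$. Moreover:
\begin{enumerate}[(i)]
\item If no member of $\F$ has a linear triple, then $T_\F$ is supersimple of SU-rank $1$.
\item If some member of $\F$ has a linear triple, then $T_\F$ is $\SOP_3$, $\TP_2$ and $\PM^{(2)}$.
\item If $n=3$ and $\F\neq\varnothing$, then (ii) applies, and $T_\F$ is $\PM^{(3)}$ but not $\PM^{(4)}$.
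\end{enumerate}
\end{theorem}

The assumption on embeddings loses nothing, since $\F$ can be replaced by its minimal members. For $\F=\{\mathbf{H}_4\}$ we recover the theorem of \cite{MG24}, sharpened by (iii). Its obvious analogue in higher arity is false: the $\mathbf{H}_{n+1}$-free $n$-hypertournament is supersimple for every $n\geq4$ (Corollary \ref{cor:small}). Even so, every arity $n\geq 3$ has $2^{\aleph_0}$ strictly $\NSOP_4$ examples (Corollary \ref{cor:many}).

We prove Theorem \ref{thm:main} in \S\ref{sec:classification}. For $\NSOP_4$, we combine a completion lemma of Kone\v{c}n\'y with the four-cycle argument of Patel and Conant. The criterion for simplicity is in the spirit of Conant's results on irreducibility of forbidden structures \cite{Con17}, but here every set is oriented and no amalgam is distinguished. The main step is to exclude all possible amalgams of a triangle at once, which we do with the Ne\v{s}et\v{r}il--R\"odl theorem.

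In \S\ref{sec:stationary} we prove Miguel-G\'omez's conjecture, in every arity and without assuming monotonicity.

\begin{theorem}\label{thm:stationary}
Let $n\geq 3$, and let $T$ be one of the theories $T_\F$ of arity $n$, or the theory of the homogeneous even $n$-hypertournament. Then no independence relation over models of $T$ satisfies both full existence and stationarity. This remains true after naming at most $n-3$ elements.
\end{theorem}

Earlier results of this kind either assume that the relation is symmetric (\cite[\S6]{MG24}, \cite[\S4.3.1]{dE23}) or work over finite bases (\cite[\S3]{MG24}, \cite[Lemma 4.2]{BSWY26}). For hypertournaments, the underlying obstruction is an automorphism that exchanges two points. Such an automorphism cannot fix a model pointwise. We show that it can fix a model setwise, together with a non-algebraic type over that model, and this is enough.

The even hypertournaments are supersimple (Corollary \ref{cor:positive}). So, if Kone\v{c}n\'y's conjecture holds, our results cover every countably infinite homogeneous hypertournament of arity at least three except the circular order. We neither prove nor use that conjecture.

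\subsection*{Keywords} $\NSOP_4$, homogeneous hypertournaments, simplicity, stationary independence

\section{Conventions and preliminaries}
Tuples carry a bar, and juxtaposition of sets denotes union. Given a complete theory $T$, we work in a monster model $\M\models T$. A \textbf{clique} in a $k$-uniform hypergraph is a set all of whose $k$-subsets are edges.

\subsection{Amalgamation and Ramsey classes}
We use Fra\"iss\'e's theorem freely; see \cite[\S2]{Cam90}. In a finite relational language, the theory of an infinite Fra\"iss\'e limit is $\omega$-categorical and eliminates quantifiers. Its algebraic closure is trivial exactly when the age has strong amalgamation. An amalgam is \textbf{free} if it is strong and each related tuple lies within one of the two factors.

\begin{fact}[Ne\v{s}et\v{r}il--R\"odl \cite{NR77,NR83}]\label{fact:NR}
Let $\D$ be a class of finite structures in a finite relational language, closed under isomorphisms, substructures and free amalgams. Let $\D^<$ consist of all expansions of its members by a linear order. For all $A,B\in\D^<$ there is $X\in\D^<$ such that every $2$-colouring of the copies of $A$ in $X$ is constant on the copies of $A$ inside some copy of $B$.
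\end{fact}

\subsection{Generalised stability theory}
\begin{definition}
Let $T$ be a complete theory and $\phi(\bar x,\bar y)$ a formula.
\begin{enumerate}[(i)]
\item For $k\geq3$, $\phi$ is $\mathbf{SOP}_k$ if some sequence $(\bar a_i)_{i<\omega}$ satisfies $\phi(\bar a_i,\bar a_j)$ for all $i<j$, while $\bigwedge_{i\in\Z/k}\phi(\bar x_i,\bar x_{i+1})$ is inconsistent.
\item $\phi$ is $\mathbf{TP}_2$ if there is an array $(\bar b_{i,j})_{i,j<\omega}$ such that the formulas $\phi(\bar x,\bar b_{i,j})$ in each row are pairwise inconsistent, while $\{\phi(\bar x,\bar b_{i,f(i)}):i<\omega\}$ is consistent for each $f\colon\omega\to\omega$.
\item For $k\geq2$, $\phi$ is $\mathbf{PM}^{(k)}$ if for every finite $k$-uniform hypergraph $H$ there are tuples $(\bar b_u)_{u\in H}$ such that, for $Q\subseteq H$, the set $\{\phi(\bar x,\bar b_u):u\in Q\}$ is consistent exactly when $Q$ is a clique (see \cite[Proposition 6.3]{Bai24}).
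\end{enumerate}
The theory has one of these properties if some formula does, and it is $\mathbf{NSOP}_k$ if it is not $\SOP_k$. Parameters in $\phi$ can be absorbed into the tuples, so we allow them.
\end{definition}

\subsection{Independence relations}
As in \cite{MG24}, an \textbf{independence relation} is any $\Aut(\M)$-invariant ternary relation $\ind$ on small subsets of $\M$. It is \textbf{over models} if only models are allowed as bases. We need the following properties, where $M\prec\M$.
\begin{itemize}
\item \textit{Full existence}: given $\bar a$, $B$ and a base $C$, some $\bar a'\equiv_C\bar a$ satisfies $\bar a'\ind_C B$.
\item \textit{Stationarity}: if $\bar a\ind_M B$, $\bar a'\ind_M B$ and $\bar a\equiv_M\bar a'$, then $\bar a\equiv_{MB}\bar a'$.
\item \textit{Independence theorem}: if $B_1\ind_M B_2$, $\bar a_1\equiv_M\bar a_2$ and $\bar a_i\ind_M B_i$ for $i=1,2$, then there is $\bar a\ind_M B_1B_2$ with $\bar a\equiv_{MB_i}\bar a_i$ for $i=1,2$.
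\end{itemize}

\begin{fact}[Kim--Pillay \cite{KP97}]\label{fact:KP}
Suppose that an independence relation over arbitrary sets satisfies symmetry, finite character, local character, full existence and the independence theorem over models. Suppose also that, for $C\subseteq B\subseteq D$, we have $A\ind_C D$ iff $A\ind_C B$ and $A\ind_B D$. Then $T$ is simple and the relation is non-forking.
\end{fact}

\section{Basic properties}
\subsection{Definition of the hypertournaments}
Fix $n\geq3$. An \textbf{$n$-hypertournament} is a set with a function $o$ from its injective $n$-tuples to $\{1,-1\}$ which changes sign when two entries are exchanged. The restriction of $o$ to the enumerations of an $n$-set is the \textbf{orientation} of that set. The language has one relation $R$, which holds of $\bar a$ when $o(\bar a)=1$.

\begin{definition}
Let $X$ be a finite $n$-hypertournament, and let $\bar s$ enumerate a set $S\subseteq X$ of size $k\leq n$. We call $S$ \textbf{linear} in $X$ if, for some linear order on $X\setminus S$, the value $o(\bar s,\bar u)$ is the same for all increasing $(n-k)$-tuples $\bar u$ from $X\setminus S$. Following Sullivan, $X$ is \textbf{pair-cancelling} if $|X|>n$ and $X$ has no linear pair.
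\end{definition}

A linear set stays linear in any substructure containing it. Every $n$-set is linear, so for $n=3$ all triples are linear. We write $\Forb(\F)$ for the class of finite $n$-hypertournaments in which no member of $\F$ embeds.

For a hypertournament on $n+1$ points $x_0,\dots,x_n$, attach to $x_i$ the sign
\[
t_i=(-1)^i\,o(x_0,\dots,\widehat{x_i},\dots,x_n).
\]
Exchanging two consecutive points in the enumeration reverses the sign attached to every point. Hence the \textbf{imbalance} $|t_0+\dots+t_n|$ does not depend on the enumeration. The structure of imbalance $n+1$ is $\mathbf{H}_{n+1}$. When $n$ is odd, $\prod_i o(x_0,\dots,\widehat{x_i},\dots,x_n)$ is also independent of the enumeration. A hypertournament is \textbf{even} if this product is $1$ on all its $(n+1)$-subsets, and $\E_n$ denotes the class of finite even $n$-hypertournaments.

\begin{fact}[{\cite[Proposition 2.5]{Sul26}, \cite[\S4]{Kon26}}]
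For any family $\F$ of pair-cancelling $n$-hypertournaments, $\Forb(\F)$ is a strong amalgamation class with an infinite limit. So is $\E_n$ for odd $n$.
\end{fact}

From now on, $\F$ is as in Theorem \ref{thm:main}. In particular, all proper substructures of members of $\F$ lie in $\Forb(\F)$.

\subsection{Existence of completions}
\begin{definition}
An \textbf{$\F$-diagram} is a finite graph together with an orientation of each of its $n$-element cliques, such that every clique belongs to $\Forb(\F)$.
\end{definition}

The next lemma is Kone\v{c}n\'y's \cite[Proposition 3.3]{Kon26}, stated without the order. We include its short proof.

\begin{lemma}\label{lem:completion}
The orientations of an $\F$-diagram extend to a member of $\Forb(\F)$ on the same vertex set.
\end{lemma}
\begin{proof}
It suffices to show that a missing edge $\{x,y\}$ can always be added. Order the vertices. The new $n$-element cliques all contain $x$ and $y$, and we orient them by putting $o(x,y,\bar u)=1$ for increasing $\bar u$. Suppose that a clique of the new graph is isomorphic to a member of $\F$. It is not a clique of the old graph, so it contains $x$ and $y$. Then $\{x,y\}$ is a linear pair in it, a contradiction.
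\end{proof}

Thus every $\F$-diagram can be placed inside $\M\models T_\F$ with its orientations preserved.

\begin{definition}
Let $\K$ be a class of finite $n$-hypertournaments and $k\in\{3,4\}$. A \textbf{$k$-cycle over $C$} consists of pairwise disjoint, possibly empty, finite sets $C$ and $A_i$ ($i\in\Z/k$), and members of $\K$ with universes $CA_iA_{i+1}$, any two of which agree on their intersection. A \textbf{filling} is a member of $\K$ on $CA_0\cdots A_{k-1}$ which extends all of them.
\end{definition}

\begin{lemma}\label{lem:fillings}\leavevmode
\begin{enumerate}[(i)]
\item In $\Forb(\F)$, every $4$-cycle has a filling.
\item If no member of $\F$ has a linear triple, every $3$-cycle in $\Forb(\F)$ has a filling.
\item In $\E_n$, all $4$-cycles, and all $3$-cycles over non-empty sets, have fillings.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Join two points if they lie in a common set $CA_iA_{i+1}$. A clique cannot meet both $A_0$ and $A_2$, nor both $A_1$ and $A_3$, so it lies in one of these four sets. We therefore have an $\F$-diagram, and Lemma \ref{lem:completion} applies.

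(ii) We use induction on $|A_0A_1A_2|$, for all $C$ at once. If some $A_i$ is empty, one of the given structures is a filling. If $A_i=\{a_i\}$ for each $i$, order $C$ and put $o(a_0,a_1,a_2,\bar u)=1$ for increasing $\bar u$. A copy of a member of $\F$ in the result would contain $\{a_0,a_1,a_2\}$ as a linear triple, so there is none.

Otherwise we may assume that $A_0$ is the disjoint union of non-empty sets $A'$ and $A''$. By induction, fill the $3$-cycle $(A',A_1,A_2)$ over $C$. This filling and the given structures on $CA_0A_1$ and $CA_2A_0$ form a $3$-cycle $(A'',A_1,A_2)$ over $CA'$. By induction again it has a filling, which also fills the original cycle.

(iii) Order the union, and let $\Delta$ be the simplicial complex whose faces are the subsets of the sets $CA_iA_{i+1}$. The values of $o$ on increasing tuples form an $(n-1)$-cochain on $\Delta$ with coefficients in the group $\{1,-1\}$. Evenness says precisely that it is a cocycle. If $C\neq\varnothing$, then $\Delta$ is a cone. If $C=\varnothing$ and $k=4$, no three of the four simplices meet, so by the nerve theorem $\Delta$ is homotopy equivalent to a graph. As $n-1\geq2$, in both cases the cocycle is the coboundary of some cochain. Extend that cochain arbitrarily to all $(n-1)$-subsets of the union. Its coboundary defines an even filling.
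\end{proof}

\section{Proof of the classification}\label{sec:classification}
\subsection{$\NSOP_4$ and simplicity}
Both parts of the next proposition are standard arguments; compare \cite{Con17} and \cite{Kru19}.

\begin{proposition}\label{prop:positive}
Let $T$ be the theory of the infinite limit of a strong amalgamation class of $n$-hypertournaments.
\begin{enumerate}[(i)]
\item If all $4$-cycles have fillings, then $T$ is $\NSOP_4$.
\item If all $3$-cycles over non-empty sets have fillings, then $T$ is supersimple of SU-rank $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose $\models\phi(\bar a_i,\bar a_j)$ for all $i<j<\omega$. We may assume that $\phi$ has no parameters and that the sequence is indiscernible. Let $C$ be the set of entries in the constant coordinates, and let $A_i$ be the set of the other entries of $\bar a_i$. By indiscernibility, these sets are pairwise disjoint. For $i\in\Z/4$, give $CA_iA_{i+1}$ the structure for which $\bar a_0\bar a_1\mapsto\bar a_i\bar a_{i+1}$ is an isomorphism. It induces the original structures on $CA_i$ and $CA_{i+1}$, so we have a $4$-cycle. Embed a filling in $\M$. By quantifier elimination, the images of $\bar a_0,\dots,\bar a_3$ satisfy $\bigwedge_{i\in\Z/4}\phi(\bar x_i,\bar x_{i+1})$.

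(ii) Let $A\ind_C B$ mean $A\cap B\subseteq C$. Strong amalgamation gives full existence, and the only other hypothesis of Fact \ref{fact:KP} needing proof is the independence theorem. Take $M,B_i,\bar a_i$ as in its statement. We may assume that the $B_i$ and $\bar a_i$ are disjoint from $M$, and that the $\bar a_i$ are finite and injective. Let $A$ be a set of new points, one for each coordinate of $\bar a_1$. For finite sets $\varnothing\neq C\subseteq M$ and $B_i'\subseteq B_i$, the types $\tp(\bar a_i/CB_i')$ give structures on $CAB_i'$. Together with $CB_1'B_2'$, they form a $3$-cycle over $C$. A filling embeds in $\M$ over $CB_1'B_2'$. By quantifier elimination and compactness, $\tp(\bar a_1/MB_1)\cup\tp(\bar a_2/MB_2)$ has a realisation disjoint from $B_1B_2$.

Hence $T$ is simple and $\ind$ is non-forking. Every forking extension of a $1$-type is therefore algebraic.
\end{proof}

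Together with Lemma \ref{lem:fillings}, this gives:

\begin{corollary}\label{cor:positive}
Every $T_\F$ is $\NSOP_4$, and Theorem \ref{thm:main}(i) holds. For odd $n$, the limit of $\E_n$ is supersimple of SU-rank $1$.
\end{corollary}

\subsection{$\SOP_3$ and $\TP_2$}
From a linear triple we now obtain three definable binary relations which never form a triangle, but which form every triangle-free configuration.

\begin{lemma}\label{lem:triangle}
Suppose that some $F\in\F$ has a linear triple. Then there are formulas $\theta_i(x,y,\bar z)$, for $i\in\Z/3$, with the following properties in $T_\F$.
\begin{enumerate}[(a)]
\item The formula $\bigwedge_{i\in\Z/3}\theta_i(x_i,x_{i+1},\bar z)$ is inconsistent.
\item Let $V$ be a small triangle-free graph, partitioned into independent sets $V_0,V_1,V_2$. Then there are $\bar e$ and $(a_v)_{v\in V}$ such that $\models\theta_i(a_u,a_v,\bar e)$ whenever $u\in V_i$ and $v\in V_{i+1}$ are adjacent.
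\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\{s_0,s_1,s_2\}$ be a linear triple of $F$. We define an auxiliary class $\D$. A member of $\D$ is a finite graph $X$, disjoint from $S$, with an orientation of each $n$-subset of $XS$ that meets $X$ in a clique and does not contain $S$. We require that
\[
Q\cup\{s_i,s_{i+1}\}\in\Forb(\F)\quad\text{for every clique }Q\subseteq X\text{ and every }i\in\Z/3.
\]
We regard this as a structure with universe $X$. The language has the edge relation and, for each proper subset $S'$ of $S$, a relation of arity $n-|S'|$ recording the orientations of the sets that meet $S$ in $S'$. The class $\D$ is closed under substructures. It is closed under free amalgams, because each clique of a free amalgam lies in one factor. Every oriented set has at least $n-2$ points in $X$, so all ordered cliques of size $n-3$ are isomorphic.

Make $F\setminus S$ a complete graph, give it the orientations from $F$, and order it so as to witness that $S$ is linear. Since the proper substructures of $F$ lie in $\Forb(\F)$, this defines some $D\in\D^<$. Let $F'$ be the image of $F$ under the transposition of $s_0$ and $s_1$, and obtain $D'$ from $F'$ in the same way, with the same order. In each of $F$ and $F'$, the value $o(s_0,s_1,s_2,\bar u)$ is constant on increasing tuples $\bar u$, and the two constants are opposite.

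Let $B\in\D^<$ be a disjoint union of copies of $D$ and $D'$. By Fact \ref{fact:NR}, there is $X\in\D^<$ such that every $2$-colouring of the $(n-3)$-element cliques of $X$ is constant on some copy of $B$. (If $n=3$, take $X=B$.) Let $\bar z=(z_u)_{u\in X}$. Let $\theta_i(x,y,\bar z)$ say that the map
\[
s_i\mapsto x,\qquad s_{i+1}\mapsto y,\qquad u\mapsto z_u\quad(u\in X)
\]
is injective and preserves all the given orientations of subsets of $X\cup\{s_i,s_{i+1}\}$.

(a) A realisation would give a member of $\Forb(\F)$ on $XS$ extending the given orientations. Colour each $(n-3)$-element clique of $X$, enumerated increasingly as $\bar u$, by $o(s_0,s_1,s_2,\bar u)$. Take a copy of $B$ on which the colour is constant. If this colour is the constant of $F$, then $S$ and the copy of $D$ form a copy of $F$. Otherwise $S$ and the copy of $D'$ form a copy of $F'\cong F$. Both are impossible.

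(b) By compactness, we may assume that $V$ is finite. Take the disjoint union of the graphs $X$ and $V$, and add all edges between them. A clique consists of a clique of $X$ and at most two points of $V$, lying in different parts. Orient the $n$-element cliques by pulling back along the map that fixes $X$ and sends $V_i$ to $s_i$. Since $X\in\D$, the result is an $\F$-diagram. Place it in $\M$ by Lemma \ref{lem:completion}, and let $\bar e$ and $a_v$ be the images of $X$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $\theta_0,\theta_1,\theta_2$ from Lemma \ref{lem:triangle}.

For $\SOP_3$, let $V_i=\{i\}\times\omega$, and join $(i,j)$ to $(i+1,k)$ when $j<k$. A triangle would give $j<k<l<j$, so (b) applies. Put $\bar a_j=(a_{(0,j)},a_{(1,j)},a_{(2,j)})$ and
\[
\phi(\bar x,\bar y)=\bigwedge_{i\in\Z/3}\theta_i(x_i,y_{i+1},\bar e).
\]
Then $\models\phi(\bar a_j,\bar a_k)$ for $j<k$. The formula $\phi(\bar x,\bar y)\wedge\phi(\bar y,\bar w)\wedge\phi(\bar w,\bar x)$ implies $\theta_0(x_0,y_1,\bar e)\wedge\theta_1(y_1,w_2,\bar e)\wedge\theta_2(w_2,x_0,\bar e)$, so it is inconsistent by (a).

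For $\PM^{(2)}$, consider
\[
\psi(x;y,y',\bar z)=\theta_0(x,y,\bar z)\wedge\theta_2(y',x,\bar z).
\]
Given a finite graph $H$, let $V_0$ be its set of cliques, and let $V_i=\{i\}\times H$ for $i=1,2$. Join $Q\in V_0$ to $(1,u)$ and $(2,u)$ when $u\in Q$. Join $(1,u)$ to $(2,v)$ when $u$ and $v$ are distinct and non-adjacent. This graph is triangle-free, so (b) applies. Put $\bar b_u=(a_{(1,u)},a_{(2,u)},\bar e)$. If $Q$ is a clique, then $a_Q$ satisfies $\psi(x;\bar b_u)$ for all $u\in Q$. If $u\neq v$ are non-adjacent, then $\models\theta_1(a_{(1,u)},a_{(2,v)},\bar e)$, so $\psi(x;\bar b_u)\wedge\psi(x;\bar b_v)$ is inconsistent by (a).

Finally, take $H$ to be a finite square array in which two points are adjacent when they lie in different rows. By compactness, $\psi$ is $\TP_2$.
\end{proof}

\subsection{The ternary case}
In arity three, a forbidden structure can be used to force the orientation of a single triple. Using this twice in succession gives $\PM^{(3)}$.

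\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
All triples are linear, so (ii) applies. Let $m\geq4$ be the least size of a member of $\F$. Some hypertournaments on $m$ points lie in $\Forb(\F)$ and some do not. By reversing one triple at a time, we find $G\in\Forb(\F)$ and $G^*\notin\Forb(\F)$, on the same $m$ points, which differ on a single triple $\{p_0,p_1,p_2\}$. Fix another point $d\in G$.

For each of the three pairs $P\subseteq\{p_0,p_1,p_2\}$, attach to $G$ a new copy $G_P$ of $G$, identifying its distinguished triple with $P\cup\{d\}$ so that the orientations agree. Thus reversing $P\cup\{d\}$ in $G_P$ produces a copy of $G^*$. Let $W$ be the union, with two points joined if they lie together in $G$ or in some $G_P$. Each clique lies in one of these four sets, so $W$ is an $\F$-diagram. Put $Z=W\setminus\{d,p_0,p_1,p_2\}$ and $\bar z=(z_t)_{t\in Z}$. Let $\phi(x;y_0,y_1,y_2,\bar z)$ say that $x$ differs from all the other variables, and that the map $d\mapsto x$, $p_i\mapsto y_i$, $t\mapsto z_t$ preserves the orientation of each triangle of $W$ containing $d$ and at most one $p_i$.

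Let $H$ be a finite $3$-uniform hypergraph, with its vertices linearly ordered. We build a diagram $\Gamma$. Its vertices are the points of $Z$, points $p_i^u$ for $i<3$ and $u\in H$, and points $d^Q$ for the cliques $Q$ of $H$. Let $\pi\colon\Gamma\to W$ erase the superscripts. Join two vertices when their images are adjacent in $W$, subject to two restrictions:
\begin{itemize}
\item for $i<j$, the points $p_i^u$ and $p_j^v$ are joined only if $u<v$;
\item the points $d^Q$ and $p_i^u$ are joined only if $u\in Q$.
\end{itemize}
Orient the triangles by pulling back along $\pi$, and then reverse each triangle $\{p_0^u,p_1^v,p_2^w\}$ for which $\{u,v,w\}$ is not an edge of $H$.

A clique with no reversed triangle embeds in a clique of $W$. A clique with a reversed triangle contains no $d^Q$ and no point of any $G_P\setminus G$, so it has fewer than $m$ points. In both cases it lies in $\Forb(\F)$. Hence $\Gamma$ is an $\F$-diagram, and we place it in $\M$. Put $\bar b_u=(p_0^u,p_1^u,p_2^u,Z)$.

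If $Q$ is a clique, then $d^Q$ satisfies $\phi(x;\bar b_u)$ for all $u\in Q$. Suppose that $u<v<w$ do not form an edge, and that some $a$ satisfies the three corresponding instances. Let $h\colon W\to\M$ fix $Z$ and send $(d,p_0,p_1,p_2)$ to $(a,p_0^u,p_1^v,p_2^w)$. This map is injective and reverses $\{p_0,p_1,p_2\}$. It preserves the orientation of every other triangle, except possibly the three triangles $P\cup\{d\}$. If it reverses one of those, then $h(G_P)\cong G^*$ for that $P$. If it reverses none, then $h(G)\cong G^*$. Both are impossible, so $\phi$ is $\PM^{(3)}$.

Finally, if a formula realises a $4$-uniform hypergraph on $\{0,\dots,N-1\}$ through $(\bar b_u)_{u<N}$, the type of this sequence determines the hypergraph. For a fixed formula, quantifier elimination allows only $2^{O(N^3)}$ such types, whereas there are $2^{\binom N4}$ hypergraphs. So no formula is $\PM^{(4)}$.
\end{proof}

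Theorem \ref{thm:main} is now proved.

\subsection{Examples}
We begin with forbidden structures of the smallest possible size. The case $k=2$ of the next lemma is \cite[Lemma 3.2]{Kon26}.

\begin{lemma}\label{lem:imbalance}
Let $k\leq n$. An $n$-hypertournament on $n+1$ points has a linear $k$-set iff its imbalance is at most $k+1$.
\end{lemma}
\begin{proof}
Enumerate the points with a $k$-set $S$ first. The resulting order on the other points witnesses that $S$ is linear exactly when $t_k,\dots,t_n$ alternate. So $S$ is linear iff the signs of the points outside $S$ have sum $0$ or $\pm1$. This forces the imbalance to be at most $k+1$. Conversely, if the imbalance is at most $k+1$, each sign occurs at least $\lceil (n-k)/2\rceil=\lfloor(n+1-k)/2\rfloor$ times. We can then choose $n+1-k$ points whose signs have sum $0$ or $\pm1$.
\end{proof}

Such a structure is therefore pair-cancelling iff its imbalance is at least $4$, and has a linear triple iff its imbalance is at most $4$. The imbalance has the parity of $n+1$, so we obtain:

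\begin{corollary}\label{cor:small}
Suppose that all members of $\F$ have $n+1$ points. Then $T_\F$ is non-simple iff some member has imbalance $4$, which is impossible for even $n$. In particular, the homogeneous $\mathbf{H}_{n+1}$-free $n$-hypertournament is supersimple for all $n\geq4$.
\end{corollary}

Next we turn to Sullivan's explicit examples. For $m\geq4n-4$, let $F_m$ have universe $\{0,\dots,m-1\}$, and give an increasing $n$-tuple the value $(-1)^r$, where $r$ is the number of edges it spans in the cycle $0,1,\dots,m-1,0$.

\begin{fact}[{\cite[\S4]{Sul26}}]
Each $F_m$ is pair-cancelling, and there is an infinite set $\mathcal{A}$ of these structures, none of which embeds in another.
\end{fact}

\begin{corollary}\label{cor:many}
Let $\varnothing\neq\F\subseteq\mathcal{A}$. Then $T_\F$ is $\SOP_3$ and $\TP_2$ if $n=3$, and supersimple if $n\geq4$. For every $n\geq3$, there are $2^{\aleph_0}$ pairwise non-isomorphic countable homogeneous $n$-hypertournaments which are $\SOP_3$, $\TP_2$ and $\NSOP_4$.
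\end{corollary}
\begin{proof}
A family $\F$ as in Theorem \ref{thm:main} consists, up to isomorphism, of the minimal structures outside $\Forb(\F)$. So it can be recovered from the limit, and the case $n=3$ is immediate. Let $n\geq4$.

Suppose that $F_m$ has a linear triple. Adding to it the first $n-4$ points of a witnessing order gives an $(n-1)$-set $B$, enumerated by $\bar b$, such that $o(\bar b,u)$ is constant for $u\notin B$. Sullivan's argument for pair-cancellation rules this out, as follows. The complement of $B$ has at least $3(n-1)$ points and splits into at most $n-1$ maximal arcs of the cycle, so one arc has at least three points. Choose an end $u$ of this arc and its neighbour $u'$ in the arc, with $\{u,u'\}\neq\{0,m-1\}$. Then $u$ and $u'$ are consecutive integers, $u$ has one neighbour in $B$, and $u'$ has none. Hence $o(\bar b,u)=-o(\bar b,u')$, a contradiction. So Theorem \ref{thm:main}(i) applies.

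For the last assertion, fix a triple $S$ in a set of size $s$. Orient the $n$-sets containing $S$ so that $S$ is linear, and orient the others independently and uniformly at random. Call the result $G$. Any pair $P$ misses some $z\in S$, and the $n$-sets containing $P$ and avoiding $z$ are random. So $G$ has a linear pair with probability at most
\[
\binom s2\cdot 2\,(s-3)!\cdot 2^{-\binom{s-3}{n-2}}.
\]
An $s$-point substructure of some $F_m$ is determined by the order of its points and by which of the $s$ cyclically consecutive pairs are edges. So $G$ embeds in some $F_m$ with probability at most $s!\,2^s\,2^{-\binom{s-1}{n}}$. As $n\geq4$, both bounds tend to $0$.

We can therefore fix a pair-cancelling $G$ which has a linear triple and embeds in no $F_m$. Theorem \ref{thm:main}(ii) now applies to $\{G\}\cup\mathcal{A}'$ for every set $\mathcal{A}'$ of members of $\mathcal{A}$ larger than $G$.
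\end{proof}

\section{Stationary independence}\label{sec:stationary}
\subsection{A model with a symmetry}
Let $\K$ be $\Forb(\F)$ or $\E_n$, and let $T$ be the theory of its limit. Besides strong amalgamation, we use only that $4$-cycles in $\K$ have fillings.

\begin{lemma}\label{lem:symmetry}
Let $E\subseteq\M$ have $n-3$ elements. There are a countable model $M\supseteq E$, a non-algebraic type $p\in S_1(M)$, distinct elements $b,c\notin M$, and $\tau\in\Aut(\M/E)$ such that
\[
\tau(M)=M,\qquad\tau(p)=p,\qquad\tau(b)=c,\qquad\tau(c)=b.
\]
\end{lemma}
\begin{proof}
Take three new points $a,b,c$. A \textit{decoration} of a set $X$, disjoint from $E\cup\{a,b,c\}$, is a pair of hypertournaments, one on $XEa$ and one on $XEbc$, which agree on $XE$ and have all their finite substructures in $\K$. Both $Ea$ and $Ebc$ have fewer than $n$ points, so every oriented set meets $X$. A decorated set is therefore a structure on $X$ in a finite relational language, and the empty set has exactly one decoration.

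The finite decorated sets are closed under substructures, and we claim that they amalgamate. Suppose that the decorations of $X_1$ and $X_2$ agree on $X_0=X_1\cap X_2$. Their four hypertournaments form a $4$-cycle over $X_0E$, with
\[
A_0=X_1\setminus X_0,\qquad A_1=\{a\},\qquad A_2=X_2\setminus X_0,\qquad A_3=\{b,c\}.
\]
By Lemma \ref{lem:fillings} it has a filling, which induces a decoration of $X_1X_2$ extending the given ones. The case $X_0=\varnothing$ gives joint embedding. Let $N$ be the Fra\"iss\'e limit of the finite decorated sets, and let $M$ be the hypertournament on $NE$.

We check that $M$ is the limit of $\K$. Its finite substructures lie in $\K$. Let $X\subseteq N$ be finite, and let $Y\in\K$ extend $XE$. Strongly amalgamate $Y$ with $XEa$ over $XE$, and separately with $XEbc$. This gives a decoration of $Y\setminus E$ extending that of $X$. It embeds in $N$ over $X$, so $Y$ embeds in $M$ over $XE$. Every finite subset of $M$ lies in a set of the form $XE$, so by amalgamation $M$ has the extension property for $\K$.

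Exchanging the names $b$ and $c$ turns decorations into decorations and preserves embeddings. It therefore turns $N$ into another Fra\"iss\'e limit $N^*$ of the same class. By uniqueness there is an isomorphism $N\to N^*$. Extend it by the identity on $E$ to a permutation $\sigma$ of $M$. Then $\sigma$ extends to an automorphism of $Ma$ fixing $a$, and to an automorphism of $Mbc$ exchanging $b$ and $c$.

Embed $Mbc$ in $\M$ over $E$. By quantifier elimination, $M\prec\M$, and the automorphism of $Mbc$ extends to some $\tau\in\Aut(\M/E)$. The structure $Ma$ determines a non-algebraic type $p\in S_1(M)$. Since $\tau|_M=\sigma$ extends to an automorphism of $Ma$ fixing $a$, we have $\tau(p)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Let $\bar e$ enumerate a set $E$ of size $n-3$ containing the named elements. Suppose that $\ind$ is $\Aut(\M/E)$-invariant and satisfies full existence and stationarity over models containing $E$. Take $M,p,b,c,\tau$ from Lemma \ref{lem:symmetry}.

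By full existence, there is $a\models p$ with $a\ind_M\{b,c\}$. The automorphism $\tau$ preserves $M$, $p$ and $\{b,c\}$, so $\tau(a)\models p$ and $\tau(a)\ind_M\{b,c\}$. Stationarity gives $\tau(a)\equiv_{Mbc}a$. In particular $a\notin\{b,c\}$, since $\tau$ moves both $b$ and $c$. Also $a\notin M$, so $(\bar e,a,b,c)$ is an injective $n$-tuple. Applying first $\tau$ and then $\tau(a)\equiv_{Mbc}a$, we get
\[
o(\bar e,a,b,c)=o(\bar e,\tau(a),c,b)=o(\bar e,a,c,b)=-o(\bar e,a,b,c),
\]
a contradiction.
\end{proof}

\subsection{Naming parameters}
For the $\mathbf{H}_4$-free $3$-hypertournament, the bound $n-3=0$ cannot be raised. We see this by adapting the invariant types of \cite[\S6]{MG24}.

\begin{proposition}
After naming one element $e$, the theory $T_{\{\mathbf{H}_4\}}$ has an independence relation over models with monotonicity, full existence and stationarity.
\end{proposition}
\begin{proof}
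Let $A\ind_M B$ mean that $A\cap B\subseteq M$ and
\[
o(a,m,b)=1,\qquad o(a,a',b)=o(a,a',e),\qquad o(a,b,b')=o(e,b,b')
\]
on all injective triples of these forms with $a,a'\in A\setminus M$, $b,b'\in B\setminus M$ and $m\in M$. This relation is invariant over $e$ and is preserved by shrinking $A$ or $B$. It prescribes every triple lying in neither $MA$ nor $MB$, so it is stationary.

For full existence, we check that the prescribed amalgam omits $\mathbf{H}_4$. Sets of the forms $abmm'$, $aa'bm$, $abb'm$ and $aa'bb'$ have the linear pairs $ab$, $bm$, $am$ and $aa'$, respectively. Sets of the forms $aa'a''b$ and $abb'b''$ are isomorphic to $aa'a''e$ and $ebb'b''$. Every other $4$-set lies in $MA$ or $MB$.
\end{proof}

A small change to the structure makes the failure of stationarity survive any choice of parameters.

\begin{corollary}
There is a homogeneous structure in a finite relational language whose theory is $\SOP_3$, $\TP_2$ and $\NSOP_4$, and such that no expansion of it by constants has an independence relation over models with full existence and stationarity.
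\end{corollary}
\begin{proof}
Take an equivalence relation with $\aleph_0$ classes, and make each class a copy of the homogeneous $\mathbf{H}_4$-free $3$-hypertournament, with $R$ holding only within classes. This structure is homogeneous, and $\SOP_3$ and $\TP_2$ are witnessed inside one class. A class meeting a term of an indiscernible sequence of finite tuples meets either every term or only that term. Applying the proof of Proposition \ref{prop:positive}(i) separately in each class of the first kind gives $\NSOP_4$.

Given a small set of parameters, choose a model $M_0$ containing it, and apply Lemma \ref{lem:symmetry} in a class disjoint from $M_0$. Then $M_0M$ is a model, the type $p$ extends uniquely to it, and $\tau$ can be taken to fix the other classes pointwise. The proof of Theorem \ref{thm:stationary} now applies over $M_0M$.
\end{proof}

The circular order defines a linear order over any point, so it is $\SOP_4$. It also has a stationary independence relation over models, which puts the points of $A$ before those of $B$ in each cut. A negative answer to either part of the following question would refute \cite[Conjecture 1.4]{Kon26}.

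\begin{question}
Among the countably infinite homogeneous $n$-hypertournaments with $n\geq3$, is the circular order the only one that is $\SOP_4$? Is it the only one with an independence relation over models satisfying full existence and stationarity?
\end{question}

\end{document}
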